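\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ax}[thm]{Axiom}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\w}{\omega}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\PP}{\mathbb P}
\newcommand{\sm}{\setminus}
\newcommand{\res}{{\restriction}}
\DeclareMathOperator{\Top}{top}

\begin{document}

\title[Locally compact Dowker spaces]{Locally compact Dowker spaces of cardinality $\aleph_1$ need not exist}
\author{Claude}
\date{Autonomous unpublished manuscript}
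\subjclass[2020]{Primary 54D15, 54D20, 54D45. Secondary 03E35, 03E57, 54A35}

\begin{abstract}
A Dowker space is a normal space whose product with $[0,1]$ is not normal. We show that the Proper Forcing Axiom (PFA) implies that there is no locally compact Dowker space of cardinality $\aleph_1$. In fact, it implies that every locally compact, normal space of cardinality $\aleph_1$ has normal product with every metrizable space. Earlier nonexistence theorems needed extra hypotheses, such as $\w_1$-compactness or the absence of perfect preimages of $\w_1$.
\medskip

An inaccessible cardinal is enough for the consistency of these statements. Since $\diamondsuit$ gives counterexamples, the existence of a locally compact Dowker space of cardinality $\aleph_1$ is independent of ZFC, modulo an inaccessible.
\medskip

The set theoretic tools are the nonexistence of weak Kurepa trees and a selection axiom on $\w_1$, which we derive from the PFA and apply to points of the Stone--\v Cech compactification.
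\end{abstract}

\maketitle

\section{Introduction}

A {\it Dowker space} is a normal space that is not countably paracompact or, equivalently \cite{D}, a normal space whose product with $[0,1]$ is not normal. The first ZFC example was Rudin's \cite{R1}, of cardinality $\aleph_\w^{\aleph_0}$. ZFC examples of cardinality $\mathfrak c$, $\aleph_{\w+1}$ and $\aleph_2$ were found later by Balogh \cite{B2}, Kojman and Shelah \cite{KS}, and Carvalho and Rodrigues \cite{CR}, respectively.
\medskip

Extra axioms give much better behaved examples. Under $\diamondsuit$ there are Dowker spaces that are locally compact and have the least possible cardinality, $\aleph_1$; see \cite{dC}, \cite{JKR} and the survey \cite{R2}. Rudin asked which kinds of ``small'' Dowker spaces can be had in ZFC, and conjectured that cardinality $\aleph_1$ can \cite{R3}. Many weak hypotheses are now known to give examples of that cardinality \cite{RST}, \cite{CR}. Our subject is the locally compact case of the problem.

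\begin{ques}\label{q}
Does ZFC imply that there is a locally compact Dowker space of cardinality $\aleph_1$?
\end{ques}

There have been two kinds of progress towards a negative answer. The first goes back to Balogh \cite{B1} and deals with spaces that contain no perfect preimage of $\w_1$. Work of Tall \cite{Ta}, completed by Dow and Tall \cite{DT}, shows that in the models known as MM(S)[S] no such space of Lindel\"of number $\aleph_1$ is a locally compact Dowker space. The second deals with {\it $\w_1$-compact} spaces, those without uncountable closed discrete subspaces. Nyikos and Zdomskyy \cite[Section 2]{NZ} ruled out $\w_1$-compact examples for Question \ref{q}, using the P-Ideal Dichotomy (PID) and $\mathfrak b>\aleph_1$. They concluded that under MM(S)[S] any example must contain a copy of $\w_1$ as well as an uncountable closed discrete subspace, and they raised the possibility that there is no example at all.
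\medskip

We answer Question \ref{q} with no additional hypothesis on the space.

\begin{thm}\label{main}
Assume the PFA. Then every locally compact, normal space $X$ of cardinality at most $\aleph_1$ is countably paracompact. Moreover, $X\times M$ is normal for every metrizable space $M$.
\end{thm}

Only two consequences of the PFA are used, and an inaccessible cardinal suffices to force them both. So we also have:

\begin{cor}\label{ind}
If ZFC is consistent with the existence of an inaccessible cardinal, then the existence of a locally compact Dowker space of cardinality $\aleph_1$ is independent of ZFC.
\end{cor}

An example of Weiss \cite{W} shows that $\aleph_1$ cannot be replaced by $\aleph_2$ in Theorem \ref{main}; see Section \ref{large}.
\medskip

The proof in \cite{NZ} covers the space by countably many countably compact sets, and this cannot be done without $\w_1$-compactness. We use locally finite families of countably compact sets instead, and we treat certain points of $\beta X$, called ends, on the same footing as the points of $X$. Given an $\w_1$-sequence of ends, we find one locally finite family that takes care of some of its terms. Each of the other terms is put into a compact scattered set of ends that has a {\it smaller index}. We repeat this $\w$ times, always working on the points of highest Cantor--Bendixson rank that remain in the compact sets. An induction on the index then shows that nothing is left over.
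\medskip

Section \ref{axiom} contains the forcing argument. Sections \ref{ends} and \ref{cp} are topological, and need only Definition \ref{array} and the statements of the two axioms. Section \ref{large} treats consistency strength and lists some problems.
\medskip

All spaces below are Hausdorff. We refer to \cite{E} for standard topological facts.

\section{A selection axiom}\label{axiom}

The first of our two axioms is a consequence of the PFA due to Baumgartner \cite[Section 7]{Ba}.

\begin{ax}[no weak Kurepa trees]\label{kur}
Every tree of height $\w_1$ and cardinality $\aleph_1$ has at most $\aleph_1$ cofinal branches.
\end{ax}

The tree $2^{<\w_1}$ shows that this axiom implies $\mathfrak c>\aleph_1$. The second axiom concerns the following objects.

\begin{defn}\label{array}
An {\it array} on a set $X$ of cardinality at most $\aleph_1$ is a pair $(\cK,T)$ such that
\begin{itemize}
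\item $\cK$ is a cover of $X$ by at most $\aleph_1$ subsets, closed under finite unions;
\item $T=\langle T(\alpha,\mu):\alpha,\mu<\w_1\rangle$ consists of nonempty subsets of $X$, and $T(\alpha,\nu)\subseteq T(\alpha,\mu)$ whenever $\mu<\nu$.
\end{itemize}
A set $A\subseteq\w_1$ is {\it confined} if for every $\delta<\w_1$ there is a single $K\in\cK$ that meets $T(\alpha,\delta)$ for all $\alpha\in A\cap\delta$.
\end{defn}

Finite sets are always confined. If $T(\alpha,\mu)=\{y_\alpha\}$ for all $\alpha$ and $\mu$, then $A$ is confined exactly when each countable subset of $\{y_\alpha:\alpha\in A\}$ is contained in a member of $\cK$.

\begin{ax}\label{sel}
For every array $(\cK,T)$ there are a set $D\subseteq\w_1$, a function $\mu:D\to\w_1$, and countable families $\cA_\xi$ $(\xi<\w_1)$ of confined sets such that:
\smallskip

\noindent $(a)$ each $K\in\cK$ meets $T(\alpha,\mu(\alpha))$ for only finitely many $\alpha\in D$;
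\smallskip

\noindent $(b)$ if $0<\alpha<\w_1$ and $\alpha\notin D$, then $\alpha\in\bigcup\cA_\xi$ for some $\xi<\alpha$.
\end{ax}

For arrays of singletons, this is a close relative of the ideal dichotomies of Abraham and Todor\v cevi\'c \cite{AT} and of Hirschorn's club version \cite{H}. We derive it by Todor\v cevi\'c's method of models as side conditions \cite{To}, with the models carrying finite decorations as in Neeman \cite{N}.
\medskip

Fix an array. We may assume $X\subseteq\w_1$, so that $(\cK,T)\in H(\w_2)$. If $\w_1$ is a countable union of confined sets, then $D=\emptyset$ and a suitable $\cA_0$ satisfy Axiom \ref{sel}. For the rest of this section, we assume that it is not.
\medskip

Let $\cM$ be the set of countable elementary submodels of $H(\w_2)$ that have $(\cK,T)$ as an element. For $N\in\cM$, let $\delta_N=N\cap\w_1$ and
\begin{align*}
\alpha_N&=\min\Big(\w_1\sm\bigcup\{A\in N: A\text{ is confined}\}\Big),\\
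\mu_N&=\sup\{g(\alpha_N)+1: g\in N,\ g:\w_1\to\w_1\},
\end{align*}
and put $z_N=(\alpha_N,\mu_N)$. Singletons are confined, so $\delta_N\le\alpha_N$. If $N\in N'\in\cM$, then $N\subseteq N'$ and, by elementarity, $z_N\in N'$.
\medskip

For $Z\subseteq\w_1\times\w_1$, let $Z_\alpha=\{\mu:(\alpha,\mu)\in Z\}$. Call $Z$ {\it large} if the set
$$A(Z)=\{\alpha: Z_\alpha\text{ is uncountable}\}$$
is not confined.

\begin{lemma}\label{three}
Let $N\in\cM$ and let $Z\in N$ be a subset of $\w_1\times\w_1$.
\smallskip

\noindent $(1)$ If $z_N\in Z$, then $Z$ is large.
\smallskip

\noindent $(2)$ If $Z$ is large, then for every $K\in\cK$, whether or not $K\in N$, there is $z\in Z\cap N$ with $T(z)\cap K=\emptyset$.
\smallskip

\noindent $(3)$ $T(z_N)\cap K=\emptyset$ for every $K\in\cK\cap N$.
\end{lemma}

\begin{proof}
(1) Let $g(\alpha)=\sup Z_\alpha$ if $Z_\alpha$ is countable, and $g(\alpha)=0$ otherwise. Then $g\in N$, so $\mu_N>g(\alpha_N)$. Since $\mu_N\in Z_{\alpha_N}$, we get $\alpha_N\in A(Z)$. As $A(Z)\in N$, the choice of $\alpha_N$ shows that $A(Z)$ is not confined.
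\smallskip

(2) By elementarity there is $\delta<\delta_N$ such that no member of $\cK$ meets all the sets $T(\alpha,\delta)$ with $\alpha\in A(Z)\cap\delta$. Choose $\alpha\in A(Z)\cap\delta$ with $T(\alpha,\delta)\cap K=\emptyset$. Then $\alpha\in N$, so there is $\mu\in Z_\alpha\cap N$ with $\mu\ge\delta$. Take $z=(\alpha,\mu)$.
\smallskip

(3) The set $\{z:T(z)\cap K\ne\emptyset\}$ belongs to $N$. By (2) it is not large, so by (1) it does not contain $z_N$.
\end{proof}

Fix $N^*\in\cM$. Let $\PP$ be the set of triples $p=(\cN_p,d_p,K_p)$ where
\begin{itemize}
\item $\cN_p$ is a finite $\in$-chain of members of $\cM$, with least element $N^*$;
\item $d_p$ assigns a finite subset of $H(\w_2)$ to each member of $\cN_p$, and $d_p(N)\subseteq N'$ whenever $N,N'\in\cN_p$ and $N\in N'$;
\item $K_p\in\cK$.
\end{itemize}
A condition $q$ {\it extends} $p$ if $\cN_q\supseteq\cN_p$, $K_q\supseteq K_p$, $d_q(N)\supseteq d_p(N)$ for all $N\in\cN_p$, and
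$$T(z_N)\cap K_p=\emptyset\quad\text{for all }N\in\cN_q\sm\cN_p.$$
If $p\in N\in\cM$, let $p+N$ be the result of adding $N$ to $\cN_p$, with empty decoration. It extends $p$ by Lemma \ref{three}(3).

\begin{lemma}\label{proper}
$\PP$ is proper.
\end{lemma}

\begin{proof}
Let $\theta$ be a sufficiently large regular cardinal, let $M\prec H(\theta)$ be countable with $\PP,\cK,T\in M$, and let $p\in\PP\cap M$. Put $N_0=M\cap H(\w_2)$. We show that $p+N_0$ is $(M,\PP)$-generic. Let $\cD\in M$ be dense and open, and let $q\in\cD$ extend $p+N_0$. We must find $r\in\cD\cap M$ compatible with $q$.
\medskip

Let $N_0\in N_1\in\dots\in N_m$ be the members of $\cN_q$ from $N_0$ on. Put $\cN^-=\cN_q\cap N_0$ and $d^-=d_q\res\cN^-$; both belong to $N_0$. Call $r\in\cD$ a {\it copy} if $\cN_r$ consists of $\cN^-$ followed by $m+1$ further models $N^r_0\in\dots\in N^r_m$, and $d_r\res\cN^-=d^-$. Let
$$S_{m+1}=\{\langle z_{N^r_0},\dots,z_{N^r_m}\rangle: r\text{ is a copy}\}.$$
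This set is definable from elements of $M$ and lies in $H(\w_2)$, so it is in $N_0$. So are the sets
$$S_i=\big\{s\in(\w_1\times\w_1)^i:\{z:s^\frown z\in S_{i+1}\}\text{ is large}\big\}\qquad(i=m,m-1,\dots,0).$$

Let $s_i=\langle z_{N_j}:j<i\rangle$. Since $q$ is a copy, $s_{m+1}\in S_{m+1}$. If $s_{i+1}\in S_{i+1}$, then $\{z:s_i{}^\frown z\in S_{i+1}\}$ belongs to $N_i$ and contains $z_{N_i}$, so $s_i\in S_i$ by Lemma \ref{three}(1). Hence the empty sequence is in $S_0$.
\medskip

Now apply Lemma \ref{three}(2) to $N_0$ and $K_q$, $m+1$ times in succession. This gives a sequence $\langle z_0,\dots,z_m\rangle\in S_{m+1}\cap N_0$ such that $T(z_i)\cap K_q=\emptyset$ for all $i$. By elementarity, it comes from a copy $r\in M$.
\medskip

All the models and decorations of $r$ belong to $N_0$, so $(\cN_r\cup\cN_q,\ d_r\cup d_q,\ K_r\cup K_q)$ is a condition. It extends $q$ by the choice of the $z_i$. It extends $r$ by Lemma \ref{three}(3), since $K_r\in N_i$ for all $i\le m$.
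\end{proof}

\begin{thm}\label{pfa}
The PFA implies Axiom \ref{sel}.
\end{thm}

\begin{proof}
For $K\in\cK$ and $\delta_{N^*}<\alpha<\w_1$, each of the following requirements on $p$ defines a dense subset of $\PP$:
\begin{enumerate}
\item[(i)] $K\subseteq K_p$;
\item[(ii)] $\alpha<\delta_N$ for some $N\in\cN_p$;
\item[(iii)] either $\alpha=\alpha_N$ for some $N\in\cN_p$, or there are $N\in\cN_p$ and a confined set $A\in d_p(N)$ such that $\delta_N<\alpha$ and $\alpha\in A$.
\end{enumerate}
This is clear for (i) and (ii). For (iii), start with $p$ satisfying (ii). Let $N'$ be the first member of $\cN_p$ with $\alpha\le\delta_{N'}$, and let $N$ be its predecessor. Then $\alpha\le\alpha_{N'}$. If equality fails, then $\alpha$ belongs to a confined set $A\in N'$, and we may add $A$ to $d_p(N)$.
\medskip

Let $G$ be a filter meeting these $\aleph_1$ dense sets, and let $\cN=\bigcup_{p\in G}\cN_p$. This is an $\in$-chain along which $\delta_N$ and $\alpha_N$ are strictly increasing and unbounded in $\w_1$. Let $D=\{\alpha_N:N\in\cN\}$ and $\mu(\alpha_N)=\mu_N$. Let $N(\xi)$ be the first $N\in\cN$ with $\xi<\delta_N$, and let $\cA_\xi$ be the family of confined sets that belong to $N(\xi)$.
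\medskip

If $p\in G$ and $K\subseteq K_p$, then $K$ misses $T(z_N)$ for every $N\in\cN\sm\cN_p$. This gives $(a)$. For $(b)$, let $\alpha>0$ and $\alpha\notin D$. If $\alpha\le\delta_{N^*}$, then $\alpha<\alpha_{N^*}$ and so $\alpha\in\bigcup\cA_0$. Otherwise take $p\in G$, $N$ and $A$ as in the second alternative of (iii), and let $\xi=\delta_N<\alpha$. The model $N(\xi)$ comes after $N$ in some extension of $p$, so $A\in N(\xi)$. Thus $\alpha\in A\in\cA_\xi$.
\end{proof}

\section{Ends of locally compact, normal spaces}\label{ends}

{\it In this section and the next, we assume Axioms \ref{kur} and \ref{sel}, and $X$ is a nonempty, locally compact, normal space of cardinality at most $\aleph_1$.}
\medskip

Choose a compact neighborhood of each point of $X$, and let $\cK$ be the family of finite unions of these neighborhoods. Every array below uses this $\cK$. We write $\overline H$ for closure in $X$ and $H^\beta$ for closure in $\beta X$. A {\it test function} is a continuous map $f:\beta X\to[0,1]$.
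\medskip

We recall three facts. By normality, disjoint closed subsets of $X$ have disjoint closures in $\beta X$. The weight of a compact space is at most its cardinality, so a compact subspace of $X$ has at most $\aleph_1$ relatively clopen subsets. Finally, a compact space on which every continuous real-valued function has countable range is scattered, and hence zero-dimensional \cite{PS}.

\begin{defn}
A point $p\in\beta X$ is an {\it end} if there is a $\subseteq$-decreasing sequence $\langle T(\mu):\mu<\w_1\rangle$ of closed, countably compact subsets of $X$ such that $p\in T(\mu)^\beta$ for all $\mu$, and every test function is constant on some $T(\mu)$. We call this a {\it sequence of tails} for $p$.
\end{defn}

The constant value of a test function $f$ is necessarily $f(p)$. Each $x\in X$ is an end, with all tails equal to $\{x\}$. If $X$ is the ordinal space $\w_1$, then the extra point of $\beta X$ is an end, with the final segments as tails.
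\medskip

For the next two lemmas, let $\langle p_\alpha:\alpha<\w_1\rangle$ be any sequence of ends, and let $\langle T(\alpha,\mu):\mu<\w_1\rangle$ be a sequence of tails for $p_\alpha$. Let $A$ be a nonempty confined set for the array $(\cK,T)$, and put
$$Q=\{p_\alpha:\alpha\in A\}^\beta.$$
The idea is to study $Q$ through compact subsets of $X$ that imitate it.

\begin{lemma}\label{rows}
$Q$ is scattered and has at most $\aleph_1$ clopen subsets. For each $p\in Q$ there is a sequence $\langle y_\delta:\delta<\w_1\rangle$ in $X$ such that, for every test function $f$, we have $f(y_\delta)=f(p)$ for all $\delta$ in some club.
\end{lemma}

\begin{proof}
For each $\delta<\w_1$, choose $K_\delta\in\cK$ and points $x^\delta_\alpha\in K_\delta\cap T(\alpha,\delta)$ for $\alpha\in A\cap\delta$. The set
$$R_\delta=\overline{\{x^\delta_\alpha:\alpha\in A\cap\delta\}}$$
is a compact subset of $X$. For each test function $f$ there is a club $E_f$ such that $f$ is constant on $T(\alpha,\delta)$ whenever $\alpha<\delta\in E_f$. Thus
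\begin{equation}\label{eq}
f(x^\delta_\alpha)=f(p_\alpha)\qquad\text{for all }\delta\in E_f\text{ and }\alpha\in A\cap\delta.\tag{$*$}
\end{equation}

For all large enough $\delta$, the set $\{f(p_\alpha):\alpha\in A\cap\delta\}$ is dense in $f[Q]$. If also $\delta\in E_f$, then \eqref{eq} gives $f[Q]=f[R_\delta]$. This is a compact set of reals of cardinality at most $\aleph_1<\mathfrak c$, so it is countable. Every continuous map of $Q$ into $[0,1]$ extends to a test function, so $Q$ is scattered and zero-dimensional.
\medskip

Next we count the clopen sets. For $V$ clopen in $Q$, let $a_V=\{\alpha\in A:p_\alpha\in V\}$. Consider the tree of all pairs $(\delta,a_V\cap\delta)$ with $\delta<\w_1$ and $V$ clopen, where $(\delta,a)\le(\delta',a')$ if $\delta\le\delta'$ and $a=a'\cap\delta$. The points $p_\alpha$ $(\alpha\in A)$ are dense in $Q$, so distinct clopen sets determine distinct cofinal branches. By Axiom \ref{kur}, it is enough to show that each level has cardinality at most $\aleph_1$.

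Given $\delta$ and $V$, extend the characteristic function of $V$ to a test function $f$, and take $\gamma\in E_f$ with $\gamma\ge\delta$. By \eqref{eq}, $f$ takes only the values $0$ and $1$ on $R_\gamma$. So $U=R_\gamma\cap f^{-1}\{1\}$ is clopen in $R_\gamma$, and
$$a_V\cap\delta=\{\alpha\in A\cap\delta:x^\gamma_\alpha\in U\}.$$
There are only $\aleph_1$ pairs $(\gamma,U)$ with $U$ clopen in $R_\gamma$, and this gives the required bound.
\medskip

Now let $p\in Q$, and list its clopen neighborhoods in $Q$ as $\langle V_\nu:\nu<\w_1\rangle$, allowing repetitions. For finite $F\subseteq\w_1$, the set $A_F=\{\alpha\in A:p_\alpha\in V_\nu\text{ for all }\nu\in F\}$ is nonempty. So there is a club $E$ such that $A_F\cap\delta\ne\emptyset$ whenever $\delta\in E$ and $F\subseteq\delta$ is finite. For $\delta\in E$, use the compactness of $R_\delta$ to choose
$$y_\delta\in\bigcap_{F\in[\delta]^{<\w}}\overline{\{x^\delta_\alpha:\alpha\in A_F\cap\delta\}}.$$
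For $\delta\notin E$, let $y_\delta\in X$ be arbitrary. Given a test function $f$, choose $\nu_n$ $(n<\w)$ such that $|f-f(p)|\le2^{-n}$ on $V_{\nu_n}$. If $\delta\in E\cap E_f$ is above all the $\nu_n$, then \eqref{eq} gives $|f(y_\delta)-f(p)|\le2^{-n}$ for every $n$.
\end{proof}

\begin{lemma}\label{closure}
Every point of $Q$ is an end.
\end{lemma}

\begin{proof}
Let $p\in Q$, and take $\langle y_\delta:\delta<\w_1\rangle$ from Lemma \ref{rows}. Apply Axiom \ref{sel} to the array given by $T'(\delta,\mu)=\{y_\delta\}$, obtaining $D$ and $\langle\cA_\xi:\xi<\w_1\rangle$.
\medskip

By $(a)$, the map $\delta\mapsto y_\delta$ is finite-to-one on $D$, and $\{y_\delta:\delta\in D\}$ is closed discrete in $X$. Since $X$ is normal, some test function $f$ is one-to-one on this set. Then $f(y_\delta)=f(p)$ for only finitely many $\delta\in D$, so $D$ is nonstationary. By $(b)$ and the pressing down lemma, some $\bigcup\cA_\xi$ is stationary. Hence there is a stationary set $B$ that is confined for $(\cK,T')$.
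\medskip

Let $C=\overline{\{y_\delta:\delta\in B\}}$. Because $B$ is stationary, every test function that vanishes on $C$ vanishes at $p$. So $p\in C^\beta$. Each countable subset of $\{y_\delta:\delta\in B\}$ has compact closure, so every continuous real-valued function on $C$ is bounded. As in \cite{NZ}, normality now makes $C$ countably compact. Also, Lemma \ref{rows} applies to the ends $y_\delta$, the tails $T'$ and the set $B$. It shows that $C^\beta$ is zero-dimensional and has at most $\aleph_1$ clopen subsets.
\medskip

List the clopen neighborhoods of $p$ in $C^\beta$ as $\langle U_\nu:\nu<\w_1\rangle$, and let
$$C(\mu)=C\cap\bigcap_{\nu<\mu}U_\nu.$$
These sets are closed in $X$, countably compact and decreasing. Since $C$ is countably compact and dense in $C^\beta$, it meets every countable intersection of the $U_\nu$. So each $U_\nu$ meets each $C(\mu)$, that is, $p\in C(\mu)^\beta$. If $f$ is a test function, then $C^\beta\cap f^{-1}\{f(p)\}$ is a $G_\delta$ in $C^\beta$ containing $p$, and therefore it contains some $C(\mu)$. Thus the sets $C(\mu)$ form a sequence of tails for $p$.
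\end{proof}

The next lemma is all that we need from this section.

\begin{lemma}\label{step}
For each $\alpha<\w_1$, let $P(\alpha)$ be a countable set of ends. Then there are a $\sigma$-locally finite family $\cT$ of closed, countably compact subsets of $X$, and countable families $\cQ(\xi)$ $(\xi<\w_1)$ of compact scattered sets of ends, such that for every $\alpha$ and every $p\in P(\alpha)$, either
\smallskip

\noindent $(1)$ $p\in T^\beta$ for some $T\in\cT$, or
\smallskip

\noindent $(2)$ $p\in\bigcup\cQ(\xi)$ for some $\xi<\alpha$.
\end{lemma}

\begin{proof}
Suppose first that $P(\alpha)=\{p_\alpha\}$ for all $\alpha$. Choose tails $T(\alpha,\mu)$ for $p_\alpha$, and apply Axiom \ref{sel}. The family
$$\cT=\{T(0,0)\}\cup\{T(\alpha,\mu(\alpha)):\alpha\in D\}$$
is locally finite by $(a)$, and (1) holds for $p_\alpha$ when $\alpha\in D\cup\{0\}$. Let $\cQ(\xi)$ consist of the sets $\{p_\alpha:\alpha\in A\}^\beta$ with $A\in\cA_\xi$. These are compact scattered sets of ends by Lemmas \ref{rows} and \ref{closure}, and $(b)$ gives (2) for all the other $p_\alpha$.

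In general, choose ends $p^m_\alpha$ with $P(\alpha)\subseteq\{p^m_\alpha:m<\w\}$. Apply the first case for each $m$, and take the unions of the resulting families.
\end{proof}

\section{When normality implies countable paracompactness}\label{cp}

For a nonempty compact scattered space $Z$, let $\rho(Z)$ be the index of its last nonempty Cantor--Bendixson derivative, and let $\Top(Z)$ be that derivative. It is a finite set. Put $\Top(\emptyset)=\emptyset$.

\begin{lemma}\label{top}
If $Z_0\supseteq Z_1\supseteq\cdots$ are nonempty compact scattered spaces, then some point belongs to $\Top(Z_n)$ for all large enough $n$.
\end{lemma}

\begin{proof}
Each derivative of $Z_{n+1}$ is contained in the corresponding derivative of $Z_n$. So the ordinals $\rho(Z_n)$ are nonincreasing, hence eventually constant. From then on, the nonempty finite sets $\Top(Z_n)$ are decreasing.
\end{proof}

The following covering theorem is the heart of the matter. In the language of Telg\'arsky's games \cite{Te}, it gives a winning strategy to a player who repeatedly names a $\sigma$-locally finite family of closed, countably compact sets, against an opponent who must cover them by open sets. Lemma \ref{top} is the usual way of exploiting scatteredness in such games.

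\begin{thm}\label{game}
One can assign to each finite sequence $W_0\subseteq\dots\subseteq W_k$ of open subsets of $X$ a $\sigma$-locally finite family $\cT(W_0,\dots,W_k)$ of closed, countably compact subsets of $X$, so that the following holds.

If $W_0\subseteq W_1\subseteq\cdots$ are open, and each member of each family $\cT(W_0,\dots,W_k)$ is contained in some $W_n$, then $\bigcup_{n<\w}W_n=X$.
\end{thm}

\begin{proof}
Fix a choice of output in Lemma \ref{step} for every possible input. Write $X=\{x_\alpha:\alpha<\w_1\}$, and let $\cQ_0(\alpha)=\{\{x_\alpha\}\}$.

Suppose that countable families $\cQ_k(\alpha)$ $(\alpha<\w_1)$ of compact scattered sets of ends have been defined from $\langle W_i:i<k\rangle$. Given $W_k$, put
$$Y_k=(X\sm W_k)^\beta,\qquad P_k(\alpha)=\bigcup\{\Top(Q\cap Y_k):Q\in\cQ_k(\alpha)\}.$$
Each $P_k(\alpha)$ is a countable set of ends, so Lemma \ref{step} provides $\cT$ and $\langle\cQ(\xi):\xi<\w_1\rangle$. Let
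$$\cT(W_0,\dots,W_k)=\cT,\qquad\cQ_{k+1}(\xi)=\cQ_k(\xi)\cup\cQ(\xi).$$

Now let $\langle W_n:n<\w\rangle$ be as in the statement, and let $Y=\bigcap_nY_n$. Suppose that the $W_n$ do not cover $X$. Then some $x_\alpha$ is in $Y$. So we can take the least $\alpha$ for which there are $k$ and $Q\in\cQ_k(\alpha)$ with $Q\cap Y\ne\emptyset$.
\medskip

By Lemma \ref{top}, some point $p$ is in $\Top(Q\cap Y_n)$ for all large $n$. Then $p\in Y$, and $p\in P_n(\alpha)$ for some $n\ge k$. Consider the two alternatives of Lemma \ref{step} at stage $n$.

If (1) holds, then $p\in T^\beta$ for some $T\in\cT(W_0,\dots,W_n)$. Take $m$ with $T\subseteq W_m$. By normality $T^\beta\cap Y_m=\emptyset$, contradicting $p\in Y$.

If (2) holds, then for some $\xi<\alpha$ a member of $\cQ_{n+1}(\xi)$ contains $p$, and so meets $Y$. This contradicts the choice of $\alpha$.
\end{proof}

To pass to products, we use Morita's characterization \cite{M}.

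\begin{thm}[Morita]\label{morita}
A normal space $Z$ has normal product with every metrizable space if, and only if, the following holds. Whenever $\Omega$ is a set and $G(s)$ $(s\in\Omega^{<\w})$ are open subsets of $Z$ with $G(s)\subseteq G(t)$ for $s\subseteq t$, there are closed sets $F(s)\subseteq G(s)$ such that, for all $\sigma\in\Omega^\w$,
$$\bigcup_{n<\w}G(\sigma\res n)=Z\quad\text{implies}\quad\bigcup_{n<\w}F(\sigma\res n)=Z.$$
\end{thm}

When $\Omega$ has one element, this condition is Dowker's criterion \cite{D} for countable paracompactness of a normal space.

\begin{proof}[Proof of Theorem \ref{main}]
The PFA implies both of our axioms, so Theorem \ref{game} is available. We verify Morita's condition for $X$. Given the sets $G(s)$, we define open sets $W(s)$, increasing with $s$, such that $\overline{W(s)}\subseteq G(s)$.
\medskip

Let $W(\emptyset)=\emptyset$. Once $W(s)$ has been defined, write
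$$\cT\big(W(s\res0),W(s\res1),\dots,W(s)\big)=\bigcup_{m<\w}\cT^m(s),$$
with each $\cT^m(s)$ locally finite. For $t$ of length $k+1$, let
$$H(t)=\overline{W(t\res k)}\ \cup\ \bigcup\Big\{T\in\bigcup_{i,m\le k}\cT^m(t\res i):T\subseteq G(t)\Big\}.$$
This is the union of a locally finite family of closed subsets of $X$, so it is closed, and it is contained in $G(t)$. By normality, choose an open $W(t)\supseteq H(t)$ whose closure is contained in $G(t)$.
\medskip

Suppose that the sets $G(\sigma\res n)$ cover $X$, and let $T\in\cT^m(\sigma\res i)$. Since $T$ is countably compact, there is $k\ge i,m$ with $T\subseteq G(\sigma\res(k+1))$. Then $T\subseteq W(\sigma\res(k+1))$. By Theorem \ref{game}, the sets $W(\sigma\res n)$ cover $X$. So $F(s)=\overline{W(s)}$ is as required.
\end{proof}

For collectionwise normal spaces, Theorem \ref{game} says exactly which open covers have locally finite refinements.

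\begin{thm}\label{cwn}
Assume Axioms \ref{kur} and \ref{sel}. Let $\cU$ be an open cover of a locally compact, collectionwise normal space $X$ of cardinality at most $\aleph_1$. The following are equivalent.
\smallskip

\noindent $(1)$ $\cU$ has a locally finite open refinement.
\smallskip

\noindent $(2)$ Each closed, countably compact subset of $X$ is covered by finitely many members of $\cU$.
\end{thm}

\begin{proof}
A countably compact set meets only finitely many members of a locally finite family, so (1) implies (2).

Assume (2). We have shown that $X$ is countably paracompact. Kat\v etov proved that in a countably paracompact, collectionwise normal space, each locally finite family of closed sets expands to a locally finite family of open sets \cite[5.5.17]{E}.

Let $W_0=\emptyset$, and suppose $W_0,\dots,W_k$ are given. By (2) and normality, each member of $\cT(W_0,\dots,W_k)$ is a finite union of closed sets, each contained in a member of $\cU$. By Kat\v etov's theorem, $\bigcup\cT(W_0,\dots,W_k)$ is then covered by a $\sigma$-locally finite family of open sets, each contained in a member of $\cU$. Obtain $W_{k+1}$ by adding the union of this family to $W_k$.

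By Theorem \ref{game}, these families together cover $X$. So $\cU$ has an open refinement $\bigcup_n\cV_n$ with each $\cV_n$ locally finite. Take a locally finite open cover $\langle O_n:n<\w\rangle$ with $O_n\subseteq\bigcup\cV_n$. Then $\{O_n\cap V:n<\w,\ V\in\cV_n\}$ witnesses (1).
\end{proof}

\begin{rem}
In Theorem \ref{main}, it is enough that each point have a closed, countably compact neighborhood. Form $\cK$ from such neighborhoods. Compactness of the members of $\cK$ was used only to know that their countable subsets have compact closure, and this now follows from $\mathfrak p>\aleph_1$, a consequence of the PFA.

Indeed, let $S\subseteq K\in\cK$ be countable, and suppose $\overline S$ is not compact. By regularity, $\overline S$ has an open cover of cardinality at most $\aleph_1$, no finite part of which covers $S$. Since $\mathfrak p>\aleph_1$, some infinite subset of $S$ has finite intersection with each member of this cover. That subset has no limit point, which is impossible in $K$.
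\end{rem}

\section{Large cardinals and larger spaces}\label{large}

Corollary \ref{ind} follows from the $\diamondsuit$ examples, the results of Section \ref{cp}, and the next theorem.

\begin{thm}
If $\kappa$ is inaccessible, then Axioms \ref{kur} and \ref{sel} hold together in a proper forcing extension.
\end{thm}

\begin{proof}
Given an array on a subset of $\w_1$, Section \ref{axiom} provides a proper poset of cardinality at most $2^{\aleph_1}$ that adds $D$, $\mu$ and $\langle\cA_\xi:\xi<\w_1\rangle$ as in Axiom \ref{sel}. They remain witnesses in any further extension that preserves $\w_1$, because $(a)$, $(b)$ and the property of being confined are absolute.

Given a tree of height $\w_1$ and cardinality $\aleph_1$, Baumgartner \cite[Section 7]{Ba} provides a proper poset, namely a countably closed collapse of $2^{\aleph_1}$ followed by a ccc poset, that adds a function $h$ from the tree to $\w$ with this property: if $s\le t,u$ and $h(s)=h(t)=h(u)$, then $t$ and $u$ are comparable. Each cofinal branch has a node $s$ such that $h$ takes the value $h(s)$ cofinally often on the branch, and $s$ determines the branch. So the tree has at most $\aleph_1$ cofinal branches in any further extension that preserves $\w_1$.

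Iterate posets of these two kinds with countable supports, for $\kappa$ steps. All proper initial segments of the iteration have cardinality less than $\kappa$. The iteration is proper and has the $\kappa$-chain condition, and each subset of $\w_1$ in the final model appears at an intermediate stage. Arrays and trees as above are coded by subsets of $\w_1$, so the usual bookkeeping ensures that each one is treated.
\end{proof}

\noindent{\bf Problem 1.} {\it Can the inaccessible cardinal be removed from Corollary \ref{ind}?}
\medskip

Apart from giving $\mathfrak c>\aleph_1$, Axiom \ref{kur} was used only to count clopen sets in Lemma \ref{rows}.
\medskip

Problem 3 of \cite{NZ} asks whether some model of PID${}+\mathfrak c=\aleph_2$ has a locally compact Dowker space of cardinality $\aleph_1$. Theorem \ref{main} excludes all models of the PFA, but we have not derived its conclusion from the PID and cardinal inequalities. In particular, we leave open:
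\medskip

\noindent{\bf Problem 2.} {\it Does the conclusion of Theorem \ref{main} hold in MM(S)[S] models?}
\medskip

The cardinality bound in Theorem \ref{main} is sharp. Weiss \cite{W} built a separable, first countable, locally compact Dowker space from Martin's Axiom and $\diamondsuit_{\mathfrak c}(E)$, where $E$ is the set of ordinals below $\mathfrak c$ of countable cofinality. Such a space has cardinality at most $\mathfrak c$. The PFA implies Martin's Axiom and $\mathfrak c=2^{\aleph_1}=\aleph_2$, and the diamond principle then follows by a theorem of Shelah \cite{S}. So under the PFA, the least cardinality of a locally compact Dowker space is exactly $\aleph_2$.
\medskip

Our proof depends on the scatteredness of the sets $Q$, and therefore does not reach the following two classes.
\medskip

\noindent{\bf Problem 3.} {\it Does the PFA imply that there is no locally compact Dowker space of weight $\aleph_1$? no first countable Dowker space of cardinality $\aleph_1$?}

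\end{document}
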